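\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\DD}{\mathfrak{D}}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[Beltrami Systems with Discontinuous Coefficients]
{The Weyl--Schouten Theorem and Regularity for Beltrami Systems with Discontinuous Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Beltrami system $Df^{T}Df=(\det Df)^{2/n}G$ in dimension $n\ge4$. The matrix $G$ is bounded, has vanishing mean oscillation and lies in $W^{1,p}$ for some $p>2$. We prove that the system is locally solvable if and only if the distributional Weyl tensor of $G$ vanishes. Solvability was known for H\"older continuous $G\in W^{1,n}$, whereas the definition of the Weyl tensor needs only $p\ge2$. We also show that the solutions belong to $W^{2,s}$ for all $s<p$.
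\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the existence of isothermal coordinates for a conformal structure $G$ with discontinuous coefficients. In the plane they exist whenever $G$ is bounded and measurable. In dimension $n\ge4$ the corresponding Beltrami system is overdetermined. For smooth $G$, the theorem of Weyl and Schouten says that it is locally solvable exactly when the Weyl tensor $W(G)$ vanishes.

To find such a criterion for nonsmooth $G$ is a long-standing problem of geometric function theory (see \cite{IM}, and \cite{Pr} for a later account). Liimatainen and Salo \cite{LS} pointed out that $W(G)$ makes sense for $G\in L^\infty\cap W^{1,2}$, and proved the theorem for $G\in C^{1,\gamma}$. The weakest hypothesis known to us is $G\in C^{\gamma}\cap W^{1,n}$, due to Julin, Liimatainen and Salo \cite{JLS}. The recent regularity theory \cite{ACR} for Bach-flat metrics also stays within H\"older continuous metrics. The proofs in \cite{LS,JLS} pass to $n$-harmonic $C^1$ coordinates, in which $W(G)=0$ is an elliptic system whose quadratic terms are a perturbation.

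We prove the criterion for $G\in L^\infty\cap VMO\cap W^{1,p}$ with {\it any\/} $p>2$, in every dimension $n\ge4$. Thus continuity is not needed, and the exponent does not grow with $n$. In this class the isothermal coordinates need not be Lipschitz, and for $p<n$ the $L^p$ norm of $DG$ may blow up under rescaling. The endpoint $p=2$ is left open.

Our starting point is the method that Palagachev and Softova \cite{PS} used for parabolic systems, following Chiarenza, Frasca and Longo \cite{CFL}. One freezes the coefficients and expresses the highest derivatives through Calder\'on--Zygmund operators. The error of unfreezing is then controlled by the {\it mean\/} oscillation of the coefficients. We use this twice. A representation formula with commutators gives second derivatives of the solutions, and with them the necessity of $W(G)=0$. An estimate with frozen coefficients shows that an approximate solution is close to a M\"obius map on every small ball.

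The second fact lets us glue approximate solutions from one scale to the next with no loss of smallness. We begin at a scale $\varepsilon$ with a Lipschitz truncation of $G$, whose total defect is $O(\varepsilon^p)$. On the way to a fixed scale the defect grows by at most $\varepsilon^{-\beta}$, where $\beta>2$ is as close to $2$ as we wish. Hence it disappears as $\varepsilon\to0$.

Section~\ref{s2} contains the definitions and statements. Regularity and necessity are proved in Section~\ref{s3}. Section~\ref{s4} collects estimates at a single scale, and Section~\ref{s5} constructs the solutions. Examples and the remaining questions are in Section~\ref{s6}.

\section{Main Results}\label{s2}

Let $\Omega\subset\R^n$, $n\ge4$, be a domain. Denote by $\M$ the set of symmetric positive definite matrices of determinant one, and put $[M]=(\det M)^{-1/n}M$ for positive definite $M$. Let $G\colon\Omega\to\M$ be measurable with $|G|\le\Lambda$. A {\it solution\/} of the Beltrami system
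\begin{equation}\label{B}
Df^{T}Df=(\det Df)^{2/n}\,G
\end{equation}
is a map $f\in W^{1,n}_{\loc}$ into $\R^n$ with $\det Df\ge0$ which satisfies \eqref{B} almost everywhere. Every solution is quasiregular. We write $u_B$ for the mean of $u$ over a ball $B$.

\begin{definition}
Put $\|u\|_{*;U}=\sup_{B\subset U}(|u-u_B|)_B$. The same supremum over balls of radius at most $R$, as a function of $R$, is the $VMO$-modulus of $u$. We say that $u\in VMO(U)$ if this modulus tends to zero with $R$.
\end{definition}

The conformally invariant Weyl tensor $W^a{}_{bcd}$ of a smooth metric $g$ can be written as
\begin{equation}\label{W}
W(g)=\dv\big(\mathbf a(g)Dg\big)+\mathbf b(g)(Dg,Dg),
\end{equation}
where the linear map $\mathbf a(g)$ and the bilinear map $\mathbf b(g)$ depend smoothly on the positive definite matrix $g$.

\begin{definition}
For a bounded, uniformly positive $g\in W^{1,2}_{\loc}$, the Weyl tensor is the distribution \eqref{W}.
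\end{definition}

It is continuous under $W^{1,2}_{\loc}$ convergence with uniform upper and lower bounds. In particular $W(g)=W([g])$.

\begin{theorem}\label{T1}
Let $n\ge4$, $p>2$, and let $G\colon\Omega\to\M$ belong to $L^\infty\cap VMO\cap W^{1,p}_{\loc}$. The following are equivalent:
\begin{itemize}
\item[(i)] $W(G)=0$ in the sense of distributions;
\item[(ii)] every point of $\Omega$ has a neighbourhood in which \eqref{B} has a nonconstant solution.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Let $G$ be as in Theorem~$\ref{T1}$ and let $f$ be a nonconstant solution of \eqref{B} in a subdomain. Then $f$ is a local homeomorphism, unique up to composition with a M\"obius map, and
\begin{itemize}
\item $\log\det Df\in VMO_{\loc}$, and $Df,\ (Df)^{-1}\in L^s_{\loc}$ for all $s<\infty$;
\item $f\in W^{2,s}_{\loc}$ for all $s<p$.
\end{itemize}
\end{theorem}

Local injectivity and uniqueness are known (see below) and are included for completeness. Section~\ref{s6} shows that $s=p$ cannot be allowed in general. Since $W^{1,n}\subset VMO$ by Poincar\'e's inequality, we obtain

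\begin{corollary}
Let $W(G)=0$, and suppose that either $G\in L^\infty\cap W^{1,n}$, or $G$ is continuous and lies in $W^{1,p}$ for some $p>2$. Then near each point \eqref{B} has a quasiconformal solution, H\"older continuous with every exponent below one.
\end{corollary}

Local solutions differ by M\"obius maps, so they can be continued along paths as maps into the sphere. The monodromy argument of Kuiper \cite{K} therefore gives

\begin{corollary}
Let $X$ be a connected, simply connected smooth manifold of dimension $n\ge4$. Let $g$ be a metric on $X$ which, locally in charts, is bounded, uniformly positive, of class $VMO\cap W^{1,p}$ with $p>2$, and satisfies $W(g)=0$. Then there is a locally quasiconformal local homeomorphism $X\to\mathbb S^n$ which pulls the round metric back to a multiple of $g$ almost everywhere. If $X$ is compact, it is a homeomorphism.
\end{corollary}

We shall use the following known facts; see \cite{IM,R,V} for the first three.
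\begin{itemize}
\item[$(\mathcal Q_1)$] A nonconstant solution with $G=I$ is a M\"obius map (Liouville's theorem, in the form of Gehring and Reshetnyak).
\item[$(\mathcal Q_2)$] A nonconstant quasiregular map has $\det Df>0$ a.e. Inverses and compositions of quasiconformal maps are quasiconformal and obey the chain rule a.e. Uniformly quasiconformal embeddings $f_j\colon B_{R_j}(0)\to\R^n$ with $R_j\to\infty$, $f_j(0)=0$ and $|f_j(e_1)|=1$ subconverge, locally uniformly and weakly in $W^{1,n}_{\loc}$, to a homeomorphism of $\R^n$.
\item[$(\mathcal Q_3)$] If $f_j\rightharpoonup f$ in $W^{1,n}$, then $\det Df_j\to\det Df$ as distributions.
\item[$(\mathcal Q_4)$] If $n\ge3$ and $G\in L^\infty\cap VMO$, a nonconstant solution of \eqref{B} is a local homeomorphism (Martio, Ryazanov and Vuorinen \cite{MRV}).
\end{itemize}
Matrices carry the Euclidean norm. Recall that $|A|^n\ge n^{n/2}\det A$, with equality exactly for the nonnegative multiples of rotations.

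\section{Singular Integrals and Regularity}\label{s3}

Differences of solutions satisfy linear equations with a weight whose logarithm is in $VMO$. Estimates for such weights were obtained in \cite{BDGP}. We derive the one we need from a representation formula of the kind used in \cite{PS}.

\begin{lemma}\label{Lcom}
Let $U$ be a bounded open set, $\mathbf B$ a bounded, uniformly positive matrix function and $\varphi\in L^1(U)$ a real function, with $\mathbf B,\varphi\in VMO(U)$. Let $w$, $Dw$ and $Y$ belong to $L^r(U)$ for all $r<\infty$, and let
\[
\dv\big(e^{\varphi}(\mathbf BDw-Y)\big)=0 .
\]
Then, for $2\le s<t<\infty$ and $U'\Subset U$,
\[
\|Dw\|_{L^s(U')}\le C\big(\|Y\|_{L^t(U)}+\|w\|_{L^t(U)}\big).
\]
The constant depends on the coefficients only through the ellipticity bounds, the $VMO$-moduli and $\|\varphi\|_{L^1(U)}$.
\end{lemma}

\begin{proof}
Suppose first that $\mathbf B$ and $\varphi$ are periodic on $\R^n$ with $\|\mathbf B\|_*+\|\varphi\|_*\le\delta$. Let $X,Y\in L^s(\R^n)$, let $X$ be a gradient, and let $Z=\mathbf BX-Y$ satisfy $\dv(e^\varphi Z)=0$. We claim that, for small $\delta$,
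\begin{equation}\label{glob}
\|X\|_s\le C\|Y\|_s .
\end{equation}
Let $\Pi$ be the projection onto gradients, with symbol $\xi_i\xi_j/|\xi|^2$. Expand $1/(\mathbf B(x)\xi\cdot\xi)$, $|\xi|=1$, in spherical harmonics. The operator with this variable symbol is $\mathfrak K=\sum_l a_l(x)K_l$, where $\|a_l\|_\infty$ decays rapidly and the $K_l$ are Calder\'on--Zygmund multipliers with polynomially growing constants \cite{CZ}. Since $\widehat X(\xi)$ is parallel to $\xi$,
\begin{equation}\label{rep}
X_i=\big(\mathfrak K\,\Pi(\mathbf BX)\big)_i-\sum_{l,j,k}a_l\,[K_l\Pi_{ij},\mathbf B_{jk}]X_k .
\end{equation}
By the commutator theorem of \cite{CRW}, the last sum has $L^s$ norm at most $C\delta\|X\|_s$.

For complex $z$ with $|z|\le c/\delta$, the weight $|e^{-z\varphi}|^s$ is uniformly in the class $A_s$, by the John--Nirenberg inequality. Hence $e^{-z\varphi}\Pi e^{z\varphi}$ is a bounded holomorphic family of operators on $L^s$. As in \cite{CRW}, Cauchy's estimate gives $\|e^{-\varphi}\Pi e^{\varphi}-\Pi\|\le C\delta$. The field $\Pi(e^\varphi Z)$ is curl free and divergence free, hence harmonic. Its $L^1$ norms over the period cubes tend to zero at infinity, so it vanishes. Therefore $\|\Pi Z\|_s\le C\delta\|Z\|_s$. Inserting $\Pi(\mathbf BX)=\Pi Y+\Pi Z$ in \eqref{rep}, we get $\|X\|_s\le C\|Y\|_s+C\delta\|X\|_s$, and \eqref{glob} follows.

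In the general case $e^{\pm\varphi}$ is locally integrable to every power. Testing the equation with $\chi^2w$, where $\chi$ is a cutoff, and using H\"older's inequality, we obtain the desired local bound for $Dw$ in every $L^{s_0}$ with $s_0<2$.

Suppose the bound is known for some $s_0>1$, and let $\max(2,s_0)\le s<t$ with $1/s>1/s_0-1/n$. Take a small cube $Q$ and extend $\mathbf B$ and $\varphi$ from $Q$ by even reflections. The extensions are periodic and have small $BMO$ norms. For $\chi\in C_c^\infty(Q)$, the field $X=D(\chi w)$ satisfies $\dv\big(e^\varphi(\mathbf BX-Y_1)\big)=0$ in $\R^n$, where
\[
Y_1=\chi Y+w\mathbf BD\chi+e^{-\varphi}D\Delta^{-1}\big(e^\varphi(\mathbf BDw-Y)\cdot D\chi\big).
\]
By the inequalities of H\"older and Sobolev, the potential in the last term is bounded locally in a Lebesgue space of exponent greater than $s$. It is $O(|x|^{1-n})$ at infinity. Thus $\|Y_1\|_s\le C(\|Y\|_t+\|w\|_t)$, and \eqref{glob} gives the bound for $s$. Finitely many such steps complete the proof.
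\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T2}$]
Local injectivity is $(\mathcal Q_4)$, and uniqueness follows from $(\mathcal Q_1)$ and $(\mathcal Q_2)$. We work in a compact part of a ball where $f$ is injective. Write
\[
Df=e^{u}\theta,\qquad e^{nu}=\det Df,\qquad \theta^T\theta=G .
\]

{\it Step 1: $u$ and $\theta$ are in $VMO$.} We use a blow-up, as in \cite{MRV}. Take any points $x_j$ and radii $r_j\to0$, and put
\[
f_j(x)=\frac{f(x_j+r_jx)-f(x_j)}{|f(x_j+r_je_1)-f(x_j)|},\qquad G_j(x)=G(x_j+r_jx).
\]
Along a subsequence, $f_j$ tends to a homeomorphism $f_\infty$ as in $(\mathcal Q_2)$, and $G_j$ tends in $L^1_{\loc}$ to a constant $G_\infty$. For $0\le\chi\in C_c^\infty$, $(\mathcal Q_3)$ gives
\[
\int\chi|Df_jG_j^{-1/2}|^n\longrightarrow n^{n/2}\int\chi\det Df_\infty\le\int\chi|Df_\infty G_\infty^{-1/2}|^n .
\]
By lower semicontinuity, equality holds. By uniform convexity, $Df_j\to Df_\infty$ in $L^n_{\loc}$. So $f_\infty$ solves \eqref{B} with coefficient $G_\infty$, and by $(\mathcal Q_1)$ it is linear and invertible.

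It follows that, for each $\tau>0$ and every sufficiently small cube, $u$ and $\theta$ stay within $\tau$ of constants outside an arbitrarily small fraction of the cube. By the John--Str\"omberg theorem \cite{St}, this bounds their $BMO$ norms on small cubes by $C\tau$. Thus $u,\theta\in VMO_{\loc}$, and $e^{\pm u}\in L^s_{\loc}$ for all $s<\infty$.

{\it Step 2: second derivatives.} The cofactor matrix of $Df$ is $e^{(n-2)u}Df\,G^{-1}$, and its rows are divergence free. Hence each component $f^i$ satisfies
\[
\dv\mathcal A(G,Df^i)=0,\qquad \mathcal A(G,\xi)=(\xi\cdot G^{-1}\xi)^{(n-2)/2}G^{-1}\xi .
\]
Let a prime denote translation by a small vector $h$, and let $\theta^i$ be the $i$th row of $\theta$. The function $w=(f^i)'-f^i$ satisfies the equation of Lemma~\ref{Lcom} with
\[
e^\varphi=(e^u+e^{u'})^{n-2},\qquad
\mathbf B=\int_0^1\mathcal A_\xi\Big(G,\frac{(1-\tau)e^u\theta^i+\tau e^{u'}(\theta^i)'}{e^u+e^{u'}}\Big)d\tau,
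\]
and $|Y|\le Ce^{u'}|G'-G|$. The matrix $\mathbf B$ is bounded and uniformly positive, because $\int_0^1|(1-\tau)a+\tau b|^{n-2}d\tau\ge c(|a|+|b|)^{n-2}$. Both $\mathbf B$ and $\varphi$ are Lipschitz functions of $(G,\theta,\theta',u,u')$, so their $VMO$-moduli are bounded independently of $h$. For $t<p$ we have $\|Y\|_t+\|w\|_t\le C|h|$. Lemma~\ref{Lcom} gives $\|Dw\|_s\le C|h|$ for $2\le s<p$, that is, $f\in W^{2,s}_{\loc}$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}$\Rightarrow${\rm(i)} in Theorem~$\ref{T1}$]
Let $f_t$ be the mollification of $f$ at scale $t$. By Step 1 and the John--Nirenberg inequality, with $B=B_t(x)$,
\[
Df_t(x)=e^{u_B}\big(\theta_B+o(1)\big),\qquad\det\theta_B=1+o(1),
\]
locally uniformly as $t\to0$. So $f_t$ is a local diffeomorphism. The smooth structures $G_t=[Df_t^TDf_t]$ are uniformly bounded and satisfy $W(G_t)=0$. By Jensen's inequality, $|DG_t|\le C(e^{-u})_B|D^2f_t|$. This is bounded in $L^s_{\loc}$ for some $s>2$. Since $G_t\to G$ a.e. and $DG_t$ converges a.e., we conclude that $G_t\to G$ in $W^{1,2}_{\loc}$. Hence $W(G)=0$.
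\end{proof}

\section{Frozen Coefficients and Rigidity}\label{s4}

From now on we fix $q$ and $\alpha$ with
\begin{equation}\label{par}
1<q<\frac n{n-1},\qquad 0<\alpha<\frac14,\qquad \beta:=2q+(4n+5)\alpha<p .
\end{equation}
The constants implied by $\lesssim$ and $O(\cdot)$ depend only on $n,\Lambda,q,\alpha$. All conformal structures take values in a compact subset of $\M$ determined by $n$ and $\Lambda$. In this section $B$ is a ball of radius between $2$ and $30$, and $H_0\in\M$ is constant.

For $G,H\in\M$, let $\dis(A;G,H)$ be the distance of the matrix $A$ from the cone
\[
\{tH^{-1/2}RG^{1/2}\colon t\ge0,\ R\in SO(n)\}
\]
of linear maps which are conformal from $G$ to $H$. A nearest point of the cone has norm at most $|A|$. Consequently
\begin{align}
\label{d1}|\dis(A;G,H)-\dis(A';G',H')|&\lesssim|A-A'|+\big(|G-G'|+|H-H'|\big)|A|,\\
\label{d2}\dis(A'A;G,H')&\le|A'|\dis(A;G,H)+|A|\dis(A';H,H').
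\end{align}
We put $V(A)=|A|^2+|A|^n$ for numbers, vectors and matrices alike.

Let $W'k=\dv(\mathbf a(H_0)Dk)$ be the linearized Weyl tensor. It annihilates
\[
\mathcal L(u,v)=uH_0+H_0Dv+Dv^TH_0 .
\]
Set $Sv=\mathcal L(-\frac2n\dv v,v)$. The kernel of $S$ is the finite-dimensional Lie algebra of the M\"obius group of $H_0$. The next lemma is an instance of the constructions in \cite{AH,CH}.

\begin{lemma}\label{Llin}
There is a linear map $\mathcal P\colon k\mapsto(u,v)$ on symmetric matrix fields in $B$ such that
\[
\|u\|_X+\|v\|_X+\|Dv\|_X\le C_X\|k\|_X
\]
for $X=L^s(B)$, $W^{1,s}(B)$, $C^\gamma(\overline B)$, where $1<s<\infty$ and $0<\gamma<1$, and
\begin{equation}\label{hom}
\|k-\mathcal L\mathcal Pk\|_{W^{1,q}(B)}\lesssim\|W'k\|_{W^{-1,q}(B)} .
\end{equation}
\end{lemma}

\begin{proof}
Costabel and McIntosh \cite{CM} constructed operators $T$ on differential forms in $B$ with $dT+Td=\mathrm{Id}$ in positive degrees. They are pseudodifferential of order $-1$, and gain one derivative in the Sobolev and H\"older--Zygmund spaces on $B$ of every order, including negative ones.

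Use $H_0$-orthonormal linear coordinates and sum over repeated indices. Put
\[
\vartheta^a=\tfrac12k_{ab}\,dx^b,\qquad \omega^{ab}=\tfrac12(\partial_bk_{ac}-\partial_ak_{bc})\,dx^c .
\]
The linearized structure equations read
\[
d\vartheta^a=-\omega^{ab}\wedge dx^b,\qquad d\omega^{ab}=W^{ab}+P^a\wedge dx^b-P^b\wedge dx^a .
\]
Here the coefficients of $W^{ab}$ are the components of $W'k$, and $P^a=P_{ac}dx^c$, where $P_{ac}$ is the symmetric linearized Schouten tensor. Since $n\ge4$, the contracted Bianchi identity expresses $dP^a$ through first derivatives of $W'k$. Define successively
\begin{gather*}
\zeta^a=TP^a,\qquad \zeta=\zeta^adx^a,\qquad \omega_1^{ab}=\omega^{ab}-\zeta^adx^b+\zeta^bdx^a,\\
\varrho^{ab}=T\omega_1^{ab},\qquad \lambda=T\zeta,\qquad \vartheta_1^a=\vartheta^a+\varrho^{ab}dx^b+\lambda\,dx^a,\qquad v^a=T\vartheta_1^a,
\end{gather*}
and set $u=-2\lambda$. Counting orders gives the bounds in $X$.

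Let $\nu$ be the right-hand side of \eqref{hom}. The forms $P_1^a=P^a-d\zeta^a=TdP^a$ are $O(\nu)$ in $W^{-1,q}$. So are
\[
d\omega_1^{ab}=W^{ab}+P_1^a\wedge dx^b-P_1^b\wedge dx^a,\qquad d\zeta=-P_1^a\wedge dx^a .
\]
Therefore $\omega_1-d\varrho=Td\omega_1$ and $\zeta-d\lambda=Td\zeta$ are $O(\nu)$ in $L^q$. Now
\[
d\vartheta_1^a=-(\omega_1^{ab}-d\varrho^{ab})\wedge dx^b-(\zeta-d\lambda)\wedge dx^a .
\]
Hence $\vartheta_1-dv=Td\vartheta_1$ is $O(\nu)$ in $W^{1,q}$. As $\varrho$ is skew, the symmetric part of the coefficient matrix of $\vartheta_1-dv$ is $\frac12(k-\mathcal L(u,v))$.
\end{proof}

For $k=Sw$ we get $k=\mathcal L\mathcal Pk$, so $w-v\in\ker S$. This yields the inequality of Korn and Reshetnyak: for $1<s<\infty$,
\begin{equation}\label{korn}
\|w\|_{W^{1,s}(B)}\le C_s\|Sw\|_{L^s(B)}\quad\text{if $w$ is $L^2(B)$-orthogonal to $\ker S$.}
\end{equation}

Next comes a stable version of the Weyl--Schouten theorem for Lipschitz structures.

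\begin{lemma}\label{Lchart}
Let $H\colon B\to\M$, and let $a=\|H-H_0\|_{W^{1,\infty}(B)}$ be small enough. Then there is a map $F\colon B\to\R^n$ with
\begin{gather*}
\|F-\id\|_{C^{1,\gamma}}\lesssim\|H-H_0\|_{C^\gamma}+a^2\qquad\text{for }\gamma=\alpha\text{ and }\gamma=\tfrac12,\\
\|\dis(DF;H,H_0)\|_{L^q(B)}\lesssim\|W(H)\|_{W^{-1,q}(B)} .
\end{gather*}
\end{lemma}

\begin{proof}
Put $s=2q/(q-1)>2n$, and write
\[
\widetilde H:=(1+u)(I+Dv)^TH_0(I+Dv)=H_0+\mathcal L(u,v)+Q(u,Dv),
\]
where the polynomial $Q$ vanishes to second order at zero. Since $W^{1,s}$ is an algebra, the contraction principle solves
\[
(u,v)=\mathcal Pk,\qquad k=H-H_0-Q(u,Dv),
\]
with $\|u\|_{W^{1,s}}+\|v\|_{W^{2,s}}\lesssim a$. Let $F=\id+v$. The first estimate follows from Lemma~\ref{Llin} and $W^{1,s}\subset C^{1/2}$.

The difference $h=\widetilde H-H$ equals $\mathcal L\mathcal Pk-k$. So $W'h=-W'k$, and \eqref{hom} gives $\|h\|_{W^{1,q}}\lesssim\|W'h\|_{W^{-1,q}}$. Approximating $u$ and $v$ by smooth functions shows that $W(\widetilde H)=0$. By \eqref{W},
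\[
W'h=-W(H)-\dv\Big(\big(\mathbf a(\widetilde H)-\mathbf a(H_0)\big)Dh+\big(\mathbf a(\widetilde H)-\mathbf a(H)\big)DH\Big)+\mathcal R,
\]
where $|\mathcal R|\lesssim|h||DH|^2+|Dh|\big(|DH|+|D\widetilde H|\big)$. The field under the divergence is $O(a\|h\|_{W^{1,q}})$ in $L^q$. The same bound holds for $\mathcal R$ in $L^1$, and $L^1(B)\subset W^{-1,q}(B)$ by \eqref{par}. For small $a$ we absorb these terms and get $\|h\|_{W^{1,q}}\lesssim\|W(H)\|_{W^{-1,q}}$. Finally $DF$ is conformal from $[\widetilde H]$ to $H_0$, so $\dis(DF;H,H_0)\lesssim|h|$.
\end{proof}

The last lemma of this section contains two stability statements in the spirit of Reshetnyak \cite{R}. In the second one, $G$ is close to a constant only in the mean. A {\it conformal map from $H_0$ to $H_1$\/} means a M\"obius map of $H_0$ followed by the linear map $H_1^{-1/2}H_0^{1/2}$. Such maps form a finite-dimensional manifold. For those near the identity, the distances in $L^1$ of a fixed ball and in $C^4(2B)$ are therefore comparable.

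\begin{lemma}\label{Lrig}
Let $a>0$ be small enough.

{\rm(a)} If $\|g-\id\|_{C^1(B)}+|H_1-H_0|\le a$, there is a conformal map $m$ from $H_0$ to $H_1$ with
\begin{gather*}
\|m-\id\|_{C^4(2B)}\lesssim\|g-\id\|_{L^1(B)}+|H_1-H_0|,\\
\|g-m\|_{W^{1,q}(B)}\lesssim\|\dis(Dg;H_0,H_1)\|_{L^q(B)} .
\end{gather*}

{\rm(b)} Let $g\in W^{1,n}(B;\R^n)$ satisfy $|g-\id|\le a$ and
\[
\int_BV(Dg-I)\le a^2,\qquad\int_BV\big(\dis(Dg;G,H_0)\big)\le t^2,\qquad\|G-H_0\|_{L^n(B)}\le t .
\]
Then there is a M\"obius map $m$ of $H_0$ with $\|m-\id\|_{C^4(2B)}\lesssim a$ such that $w=m\circ g-\id$ satisfies
\[
\int_{B'}\big(V(Dw)+|w|^2\big)\lesssim t^2+a^{2+4/n}.
\]
Here $B'$ is concentric with $B$ and its radius is smaller by one.
\end{lemma}

\begin{proof}
Let $B$ be centred at the origin, and let $g$ be uniformly close to $\id$. For $X\in\ker S$, consider the orthogonal projection of $(\exp X)\circ g-\id$ onto $\ker S$. For small $X$, its derivative in $X$ is close to the identity. The inverse function theorem gives a M\"obius map $m_g$ of $H_0$ with $\|m_g-\id\|_{C^4(3B)}\lesssim\|g-\id\|_{L^1}$ such that $w=m_g\circ g-\id$ is orthogonal to $\ker S$. The condition $Sw=0$ says that $Dw$ is tangent at $I$ to the conformal cone of $H_0$. Hence, pointwise,
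\begin{equation}\label{tang}
|Sw|\lesssim\dis(I+Dw;H_0,H_0)+\min\big(|Dw|,|Dw|^2\big).
\end{equation}

(a) After composing $g$ with a linear map, we may assume $H_1=H_0$. Since $|Dw|\lesssim a$, \eqref{korn} and \eqref{tang} give $\|w\|_{W^{1,q}}\lesssim\|\dis(Dg;H_0,H_0)\|_q$. Take $m=m_g^{-1}$.

(b) Take $m=m_g$. Then $|w|\lesssim a$ and $\int_BV(Dw)\lesssim a^2$. The function $\kappa=\dis(I+Dw;G,H_0)$ satisfies $\int_BV(\kappa)\lesssim t^2$. Let $s=2n/(n+2)$. Freezing $G$ by means of \eqref{d1}, we obtain from \eqref{tang}
\[
|Sw|\lesssim\kappa+|G-H_0|(1+|Dw|)+|Dw|^{2/s}.
\]
By \eqref{korn} and the inequalities of H\"older and Sobolev,
\begin{equation}\label{wL2}
\|w\|_{L^2(B)}\lesssim t+a^{1+2/n}.
\end{equation}

We finish with a Caccioppoli inequality, proved as in Evans \cite{E}. Put
\begin{equation}\label{En}
E(x,A)=|H_0^{1/2}AG(x)^{-1/2}|^n-n^{n/2}\det A .
\end{equation}
This function is nonnegative and vanishes exactly where $\dis(A;G(x),H_0)=0$. By Taylor's formula,
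\begin{equation}\label{Eup}
E(x,A)\lesssim\dis(A;G(x),H_0)^2|A|^{n-2}.
\end{equation}
Take concentric balls $B'\subset B_\rho\subset B_\sigma\subset B$ and a standard cutoff $\chi\in C_c^\infty(B_\sigma)$ equal to $1$ on $B_\rho$. Let $Y=D(\chi w)$. The determinant is a null Lagrangian. At $I+Y$, the first term of \eqref{En} exceeds its first order Taylor polynomial at $I$ by at least $cV(Y)$. The linear part of that polynomial would integrate to zero if $G$ were replaced by $H_0$. Hence
\[
\int_{B_\sigma}V(Y)\lesssim\int_{B_\sigma}E(x,I+Y)+t^2 .
\]
On $B_\rho$, \eqref{Eup} and Young's inequality give $E(x,I+Y)\le\tau V(Dw)+C_\tau V(\kappa)$ for any $\tau>0$. On the annulus, $E(x,I+Y)\lesssim V(Y)+|G-H_0|^2$. Therefore
\[
\int_{B_\rho}V(Dw)\lesssim\int_{B_\sigma\setminus B_\rho}V(Dw)+(\sigma-\rho)^{-n}\int_B|w|^2+t^2 .
\]
Filling the hole and iterating \cite[Lemma~6.1]{Gi}, we get $\int_{B'}V(Dw)\lesssim\int_B|w|^2+t^2$. Now apply \eqref{wL2}.
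\end{proof}

\section{Construction of Solutions}\label{s5}

We use three more parameters, chosen in this order: a large $L$, a small $\eta$, and a small $\delta$. The implied constants do not depend on them. Put $K=L^\alpha$. For a ball $U$, let $U_\rho$ be the set of its points at distance more than $\rho$ from $\partial U$.

\begin{definition}\label{model}
A {\em model of scale $r$} on a ball $U\subset\Omega$ consists of a map $\Phi\in W^{1,n}_{\loc}(U;\R^n)$, a Lipschitz structure $H\colon U\to\M$, and a representation $W(H)=\dv b+c$ with $b,c\in L^q(U)$, such that
\begin{gather}
\label{M1}|\Phi-\id|\le L^{1/2}\eta r,\qquad r|DH|\le\eta\qquad\text{in }U,\\
\label{M2}\big(V(D\Phi-I)\big)_{B_r(x)}\le\eta^2,\qquad\big(|G-H|\big)_{B_r(x)}\le\eta\qquad\text{for }x\in U_{2r}.
\end{gather}
With $e=V\big(\dis(D\Phi;G,H\circ\Phi)\big)$, the {\em defect} of the model is
\begin{equation}\label{def}
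\DD=\int_{U_{2r}}\big(\eta^{-2}e_{B_r(x)}\big)^{n+1}dx+\eta^{-q}\int_U\big(r|b|+r^2|c|\big)^qdx .
\end{equation}
\end{definition}

The first term measures how far $\Phi$ is from being conformal from $G$ to $H$. The second measures how far $H$ is from being conformally flat. The main step is the following.

\begin{lemma}\label{Lstep}
The parameters $L,\eta,\delta$ can be chosen, depending only on $n,\Lambda,q,\alpha$, so that the following holds. If $\|G\|_{*;U}\le\delta$ and $U$ carries a model of scale $r$ and defect $\DD$, then $U_{50Lr}$ carries a model of scale $Lr$ and defect at most $L^\beta\DD$.
\end{lemma}

\begin{proof}
Under dilations the defect scales like volume, so we may assume $r=1/L$. The letters $x,y,z$, when used as indices, denote points of the lattice $n^{-1}\mathbb Z^n$. Every point of $\R^n$ is within $1/4$ of this lattice.

For $y\in U_{30}$, let $\mu_y$ be $L^{2q}$ times the sum of the two integrals in \eqref{def}, both taken over $B_{28}(y)$. Then
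\begin{equation}\label{sum}
\sum_y\mu_y\lesssim L^{2q}\DD,
\end{equation}
and, using H\"older's inequality for the second bound,
\begin{equation}\label{locdef}
\|W(H)\|_{W^{-1,q}(B_{25}(y))}\lesssim\eta\mu_y^{1/q},\qquad\int_{B_{25}(y)}e\lesssim\eta^2\mu_y^{1/(n+1)} .
\end{equation}
Put $H_y=[G_{B_1(y)}]$. By the John--Nirenberg inequality, $\|G-H_y\|_{L^n(B_{28}(y))}\lesssim\delta$. For $\xi\in B_{25}(y)$, \eqref{M1} and \eqref{M2} give $|H(\xi)-G_{B_r(\xi)}|\lesssim\eta$. Also $|G_{B_r(\xi)}-H_y|\lesssim\delta\log L\le\eta$. Interpolating with $|DH|\le L\eta$, we find on $B_{25}(y)$
\begin{equation}\label{Hb}
|H-H_y|\lesssim\eta,\qquad\|H-H_y\|_{C^\alpha}\lesssim K\eta,\qquad\|H-H_y\|_{C^{1/2}}\lesssim L^{1/2}\eta .
\end{equation}

{\it Step 1: composition with $\Phi$.} Let $B'\subset B\subset B_{25}(y)$ be balls centred at $y$ whose radii differ by at least $1/4$. Let $g$ satisfy on $B$
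\begin{equation}\label{gb}
\|g-\id\|_{C^1}\lesssim K\eta,\qquad\|g-\id\|_{C^{1,1/2}}\lesssim L^{1/2}\eta .
\end{equation}
Let $H^\sharp$ be a structure on a ball containing $g(B)$, with $\|H^\sharp-H_y\|_{C^1}\lesssim\eta$. Put $k=\dis(Dg;H,H^\sharp\circ g)$. We claim that if $\int_Bk^q\lesssim\eta^q\mu$ for some $\mu\ge\mu_y$, then
\begin{equation}\label{comp}
\int_{B'}V\Big(\dis\big(D(g\circ\Phi);G,H^\sharp\circ g\circ\Phi\big)\Big)\lesssim K^2\eta^2\mu^{1/(n+1)} .
\end{equation}

By \eqref{d1}, \eqref{Hb} and \eqref{gb}, we have $k\lesssim K\eta$ and $\|k\|_{C^{1/2}}\lesssim\eta r^{-1/2}$. By \eqref{d2}, the integrand in \eqref{comp} is at most a constant times
\[
e+(k\circ\Phi)^2\big(1+V(D\Phi-I)\big).
\]
The term $e$ is controlled by \eqref{locdef}. For the other term, let $B''$ be $B'$ enlarged by $r$, and put $\tau(\xi)=\eta^{-1}\sup_{B_{2r}(\xi)}k$. We average over balls of radius $r$ and use \eqref{M2} and $|\Phi-\id|\le r$. This bounds the integral of that term by $C\eta^2\int_{B''}\tau^2$.

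The H\"older bound for $k$ shows that $k\ge\eta\tau(\xi)/2$ on a ball of radius $c\,r\min(\tau(\xi),1)^2$ contained in $B_{3r}(\xi)$. Since $\tau\lesssim K$ and $q<2$,
\[
\tau(\xi)^{2n+2}\lesssim K^{2n+2}\,\tau(\xi)^q\min(\tau(\xi),1)^{2n}\lesssim K^{2n+2}\big(\eta^{-q}k^q\big)_{B_{3r}(\xi)} .
\]
Thus $\int_{B''}\tau^{2n+2}\lesssim K^{2n+2}\mu$, and H\"older's inequality gives \eqref{comp}.

{\it Step 2: charts.} Call $y\in U_{30}$ {\it good\/} if $\mu_y\le K^{-4n-4}$, and {\it bad\/} otherwise. Let $y$ be good. As $\eta$ is small compared with $L^{-2}$, Lemma~\ref{Lchart} gives a map $F_y$ on $B_{25}(y)$ which satisfies \eqref{gb} and
\begin{equation}\label{Fy}
\|\dis(DF_y;H,H_y)\|_{L^q}\lesssim\eta\mu_y^{1/q}.
\end{equation}
Put $f_y=F_y\circ\Phi$. On $B_{24}(y)$ we have $|f_y-\id|\lesssim K\eta$ and $\int V(Df_y-I)\lesssim K^2\eta^2$. By \eqref{comp},
\begin{equation}\label{fy}
\int_{B_{24}(y)}V\big(\dis(Df_y;G,H_y)\big)\lesssim K^2\eta^2\mu_y^{1/(n+1)}\le\eta^2/K^2 .
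\end{equation}
Apply Lemma~\ref{Lrig}(b) with $a=CK\eta$ and $t=C\eta/K$. We may assume that $\delta\le\eta/K$ and $a^{1+2/n}\le t$. Replace $F_y$ and $f_y$ by their compositions with the resulting M\"obius map. All the estimates of this step persist, and in addition
\begin{equation}\label{norm}
\int_{B_{23}(y)}\big(V(Df_y-I)+|f_y-\id|^2\big)\lesssim\eta^2/K^2 .
\end{equation}
Since $|F_y-f_y|\lesssim|\Phi-\id|\le L^{-1/2}\eta$, also $\|F_y-\id\|_{L^2(B_{23}(y))}\lesssim\eta/K$.

For bad $y$ we put $f_y=\id$, so that \eqref{norm} holds trivially.

Let $y$ and $z$ be good with $|y-z|\le8$. Apply Lemma~\ref{Lrig}(a) to $F_z\circ F_y^{-1}$ on $B_{12}(y)$, using \eqref{d2} and \eqref{Fy}. We obtain a conformal map $m_{zy}$ from $H_y$ to $H_z$ with
\begin{equation}\label{trans}
\begin{gathered}
\|m_{zy}-\id\|_{C^4(B_{12}(y))}\lesssim\eta/K,\\
\|F_z-m_{zy}\circ F_y\|_{W^{1,q}(B_{11}(y))}\lesssim\eta(\mu_y+\mu_z)^{1/q}.
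\end{gathered}
\end{equation}

{\it Step 3: the new model.} We glue the charts by averaging, as is customary in convergence theorems for Riemannian manifolds. Fix $0\le\chi\in C_c^\infty(B_1(0))$ equal to $1$ on $B_{1/2}(0)$. For a family of maps $g_z$ close to the identity, write
\[
\langle g_z\rangle=\frac{\sum_z\chi(g_z-z)\,g_z}{\sum_z\chi(g_z-z)} .
\]
The term with index $z$ is supported in $B_2(z)$ and is extended by zero. In all uses below the denominator is at least one.

Define $\Phi'=\langle f_z\rangle$ on $U_{35}$. Then $|\Phi'-\id|\lesssim K\eta$. Moreover $|D\Phi'-I|$ is bounded by a constant times the sum of $|Df_z-I|+|f_z-\id|$ over nearby $z$. By \eqref{norm}, the integral of $V(D\Phi'-I)$ over any unit ball is $O(\eta^2/K^2)$.

Let $y\in U_{40}$. If all $z$ with $|z-y|\le8$ are good, put $\phi_y=\langle m_{zy}\rangle$ on $B_6(y)$, the average being over these $z$. By \eqref{trans}, $\|\phi_y-\id\|_{C^4}\lesssim\eta/K$. Let $H^y=(\phi_y)_*H_y$ be the push-forward conformal structure on $B_5(y)$. For the remaining $y$, put $H^y=H_y$. In both cases $W(H^y)=0$ and $\|H^y-H_y\|_{C^2}\lesssim\eta/K$.

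Let $\psi_y$ be a lattice-invariant smooth partition of unity with supports in $B_1(y)$, and put
\[
H'=\Big[\sum_y\psi_yH^y\Big]\quad\text{on }U_{42},\qquad b'=0,\qquad c'=W(H').
\]
Neighbouring matrices $H_y$ differ by $O(\delta)$, so $\|H'-H_y\|_{C^2(B_1(y))}\lesssim\eta/K$ for $y\in U_{45}$. For large $L$ we have $C\eta/K\le\eta$ and $CK\eta\le L^{1/2}\eta$. Hence $(\Phi',H',b',c')$ is a model of scale $1$ on $U_{50}$.

{\it Step 4: the new defect.} Put $e'=V\big(\dis(D\Phi';G,H'\circ\Phi')\big)$. Fix $y\in U_{45}$ and set
\[
\mu=\sum_{|z-y|\le10}\mu_z,\qquad \nu=\eta\mu^{1/q}.
\]
We claim that
\begin{equation}\label{new}
\Big(\eta^{-2}\int_{B_{1/2}(y)}e'\Big)^{n+1}+\eta^{-q}\int_{B_{1/2}(y)}|W(H')|^q\lesssim K^{4n+4}\mu .
\end{equation}
By Step 3, the left-hand side is always $O(1)$. This proves \eqref{new} if some $z$ with $|z-y|\le10$ is bad. So suppose that all these points are good.

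Let $|z-y|\le2$ and $|x-y|\le5$. Three applications of \eqref{trans} show that $m_{xz}\circ m_{zy}-m_{xy}$ is $O(\nu)$ in $L^q(B_4(y))$. Both maps are conformal from $H_y$ to $H_x$, so their difference is $O(\nu)$ in $C^4(B_4(y))$ as well. On $B_3(y)$, only these indices $x$ contribute to the averages defining $\phi_y$ and $\phi_z\circ m_{zy}$. Hence
\[
\|\phi_z\circ m_{zy}-\phi_y\|_{C^3(B_3(y))}\lesssim\nu .
\]
Now $(\phi_z\circ m_{zy})_*H_y=H^z$, and both maps are close to the identity in $C^4$. It follows that $\|H^z-H^y\|_{C^2(B_2(y))}\lesssim\nu$, and so
\begin{equation}\label{HH}
\|H'-H^y\|_{C^2(B_1(y))}\lesssim\nu .
\end{equation}
Since $W(H^y)=0$, we get $|W(H')|\lesssim\nu$ on $B_1(y)$. This bounds the second term of \eqref{new}.

Near $y$ we have $\Phi'=\Psi\circ\Phi$, where $\Psi=\langle F_z\rangle$ satisfies \eqref{gb}. On the other hand $\phi_y\circ F_y=\langle m_{zy}\circ F_y\rangle$. By \eqref{trans},
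\[
\|\Psi-\phi_y\circ F_y\|_{W^{1,q}(B_1(y))}\lesssim\nu .
\]
The map $\phi_y$ carries $H_y$ conformally to $H^y$. So \eqref{d1}, \eqref{d2}, \eqref{Fy} and \eqref{HH} give
\[
\|\dis(D\Psi;H,H'\circ\Psi)\|_{L^q(B_{3/4}(y))}\lesssim\nu .
\]
Step 1, with $g=\Psi$ and $H^\sharp=H'$, yields $\int_{B_{1/2}(y)}e'\lesssim K^2\eta^2\mu^{1/(n+1)}$. This proves \eqref{new}.

Every unit ball in $U_{50}$ is covered by a bounded number of the balls $B_{1/2}(y)$. We sum \eqref{new} over $y$ and use \eqref{sum}. The new defect is at most $CK^{4n+4}L^{2q}\DD$, and this is at most $L^\beta\DD$ once $K\ge C$.
\end{proof}

\begin{proof}[Proof of {\rm(i)}$\Rightarrow${\rm(ii)} in Theorem~$\ref{T1}$]
Fix $L,\eta,\delta$ as in Lemma~\ref{Lstep}, with $\delta/\eta$ small. After a translation and a dilation, the given point is $0$, and
\[
G\in W^{1,p}(B_{1000}(0)),\qquad\|G\|_{*;B_{1000}(0)}\le\delta .
\]
Let $U=B_{200}(0)$ and $\varepsilon=L^{-j}$. Constants denoted by $C_G$ may depend on $G$ and on all the parameters, but not on $j$.

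We first build a model of scale $\varepsilon$ by the Lipschitz truncation of \cite{AF}. Let $G_\varepsilon$ be the mollification of $G$ at scale $\varepsilon$; then $\varepsilon|DG_\varepsilon|\lesssim\delta$. Let $M$ be the maximal function of $|DG|1_{B_{1000}(0)}$. For almost all $\xi,\xi'\in U$,
\[
|G(\xi)-G(\xi')|\lesssim|\xi-\xi'|\big(M(\xi)+M(\xi')\big),\qquad|G(\xi)-G_\varepsilon(\xi)|\lesssim\varepsilon M(\xi).
\]
Put $Z=\{\xi\in U\colon\varepsilon M(\xi)>\delta\}$. By the maximal theorem, $|Z|\le C_G\varepsilon^p$. Outside $Z$ and a null set, $G-G_\varepsilon$ is bounded by $C\delta$ and has Lipschitz constant at most $C\delta/\varepsilon$. Extend it to a symmetric matrix function $N$ on $U$ with bounds of the same form, and set
\[
H=[G_\varepsilon+N],\qquad\Phi=\id .
\]
Then \eqref{M1} and \eqref{M2} hold with $r=\varepsilon$. Moreover $H=G$ and $DH=DG$ a.e. outside $Z$.

Since $W(G)=0$, we have $W(H)=\dv b+c$ with
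\[
b=\mathbf a(H)DH-\mathbf a(G)DG,\qquad c=\mathbf b(H)(DH,DH)-\mathbf b(G)(DG,DG).
\]
Thus $\varepsilon|b|+\varepsilon^2|c|\lesssim(1+\varepsilon|DG|)^2\,1_Z$ and $e\lesssim1_Z$. As $2q<p$, the defect of this model is at most
\[
C_G\int_Z(1+\varepsilon|DG|)^p\le C_G\varepsilon^p .
\]

Apply Lemma~\ref{Lstep} $j-1$ times. We obtain a model of scale $1/L$ on a ball containing $B_{100}(0)$, with defect at most $C_GL^{-j(p-\beta)}$. By \eqref{par}, this tends to zero as $j\to\infty$.

Now carry out Step 2 of the proof of Lemma~\ref{Lstep} at $y=0$. Here $\mu_0\to0$, so this point is good for large $j$. The matrix $H_0=[G_{B_1(0)}]$ does not depend on $j$. By \eqref{fy} and \eqref{norm}, we obtain maps $f^{(j)}$, bounded in $W^{1,n}(B_{23}(0))$, with
\[
|f^{(j)}-\id|\le1,\qquad\int_{B_{23}(0)}V\big(\dis(Df^{(j)};G,H_0)\big)\longrightarrow0 .
\]
By \eqref{Eup} and H\"older's inequality, $\int E(x,Df^{(j)})\to0$. Let $f$ be a weak limit of a subsequence. The first term of \eqref{En} is convex, and $(\mathcal Q_3)$ applies to the second. Hence $\int\chi E(x,Df)\le0$ for all $0\le\chi\in C_c^\infty(B_{23}(0))$, so $E(x,Df)=0$ a.e. This means that $H_0^{1/2}f$ solves \eqref{B}. It is not constant, because $|f-\id|\le1$ on $B_{23}(0)$.
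\end{proof}

\section{Remarks and Counterexamples}\label{s6}

\subsection*{Discontinuous structures and the exponent in Theorem~\ref{T2}}
Near the origin put $\ell=\log(1/|x|)$, $\sigma=\sin\log\ell$, and
\[
A=\mathrm{diag}(e^\sigma,e^{-\sigma},1,\dots,1),\qquad f(x)=\ell Ax .
\]
Then $Df=\ell\big(A+O(1/\ell)\big)$ and $|D^2f|\le C/|x|$. The structure $G=[Df^TDf]=A^2+O(1/\ell)$ is bounded and has no limit at $0$. It lies in $W^{1,n}$, since $|DG|\le C/(|x|\ell)$. The map $f$ solves \eqref{B}, so $W(G)=0$.

Here $|Df|$ is comparable to $\ell$. Thus $f$ is not Lipschitz, and by Trudinger's inequality it is not in $W^{2,n}$. By uniqueness, the same is true of every nonconstant solution near $0$. So Theorem~\ref{T2} fails for $s=p=n$.

\subsection*{Vanishing almost everywhere}
The distributional meaning of condition (i) is essential. For the metric $g=e^{2\phi(x_1,x_2)}(dx_1^2+dx_2^2)+dx_3^2+\dots+dx_n^2$, one has, up to the sign convention,
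\[
W^1{}_{212}=-\frac{n-3}{n-1}\,\Delta\phi .
\]
Let $\phi\in C^1$ be the logarithmic potential of the natural measure on a self-similar planar Cantor set of dimension strictly between $1$ and $2$. Then $g$ is of class $C^1$, and it is smooth and flat outside a closed null set. But $W(g)$ is a nonzero singular measure. By Theorem~\ref{T1}, the system for $G=[g]$ has no nonconstant solution near any point of its support.

\subsection*{The exponent two}
Consider the cone metric $d\rho^2+\kappa^2\rho^2d\vartheta^2+dx_3^2+\dots+dx_n^2$, where $\kappa\ne1$ is close to $1$. Its conformal structure is uniformly close to $I$, lies in $W^{1,p}_{\loc}$ for all $p<2$, and is flat away from the axis. There is no nonconstant solution near the axis. Indeed, by $(\mathcal Q_1)$ it would be a M\"obius function of $(\rho e^{i\kappa\vartheta},x_3,\dots,x_n)$, and such a function is not single valued.

Section~\ref{s5} uses $VMO$ only through the smallness of $\|G\|_*$. For this metric, smoothing in the $\varepsilon$-neighbourhood of the axis gives a model with defect $O(\varepsilon^2)$. Hence the factor $L^\beta$ in Lemma~\ref{Lstep} cannot be replaced by a power of $L$ with exponent below $2$.

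\subsection*{What remains open}
We do not know whether Theorem~\ref{T1} holds for $p=2$, nor whether the $VMO$ hypothesis can be removed when $2<p<n$. The case $n=3$, where the obstruction is the third order Cotton tensor, is not treated here.

\end{document}
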